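\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\AA{\mathbb A}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cM{\mathcal M}
\newcommand\cJ{\mathcal J}
\newcommand\bd{\mathbf d}
\newcommand\pt{\mathrm{pt}}
\newcommand\vir{\mathrm{vir}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Hom{\operatorname{Hom}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[Supermultiplicativity of quantum periods]{Supermultiplicativity of the regularized quantum period of a Fano manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

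\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold with regularized quantum period $\sum_d a_dq^d$. Mirror symmetry predicts that $a_{d+d'}\geq a_da_{d'}$. We prove this inequality for every Fano manifold, without assuming that $X$ has a mirror or an anticanonical divisor.

Using virtual localization and a zero estimate for local volume forms along rational curves, we express each coefficient as the degree of a finite morphism from a space of based rational curves to an affine space. The inequality then follows by gluing.

We also prove a refinement for each curve class and each simple normal crossing divisor $D$ with $-K_X-D$ nef. The refinement is sharp on toric Fano manifolds, and it can fail when $-K_X$ is only nef.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum period is the generating series through which a Fano manifold is compared with its mirror. It is the basic invariant of the classification program in \cite{CCGGK13}, and its growth enters the formulation of the Gamma conjectures \cite{GI19,GHIKLS24}.

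Let $X$ be a Fano manifold of dimension $n\geq1$. For a class $\beta\in H_2(X;\Z)$ of degree $d=-K_X\cdot\beta\geq 2$, put
\begin{equation*}
P_\beta=\langle\tau_{d-2}([\pt])\rangle^X_{0,\beta}.
\end{equation*}
Put $P_0=1$, and $P_\beta=0$ for the remaining classes. The regularized quantum period is
\begin{equation*}
\widehat G_X(q)=\sum_{d\geq0}a_dq^d,\qquad a_d=d!\sum_{-K_X\cdot\beta=d}P_\beta .
\end{equation*}

A Laurent polynomial $W$ is called a mirror of $X$ if $a_d$ is the constant term of $W^d$ for every $d$. Suppose that $X$ has a mirror with non-negative coefficients. Then $a_d$ is a weighted count of closed lattice walks of length $d$. A closed walk of length $d$ followed by one of length $d'$ is a closed walk of length $d+d'$. This leads to the following statement, in which $W$ no longer appears.

\begin{conj}\label{conj:main}
For every Fano manifold and all $d,d'\geq0$,
\begin{equation}\label{eq:main}
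a_{d+d'}\geq a_d\,a_{d'}.
\end{equation}
\end{conj}

To our knowledge this expectation is due to Galkin; see the discussion of quantum periods by Galkin and Iritani in \cite[Section 3]{GI19}. The difficulty is that $P_\beta$ is a descendant integral over a moduli space which may have excess dimension, and that the factor $d!$ has to be accounted for exactly.

\begin{rmk}
We work over $\C$, and Chow groups have rational coefficients. The degree of a curve in $X$ always means its anticanonical degree.
\end{rmk}

\subsection{Previous results on quantum periods}
We begin with the results that go through a mirror. Toric Fano manifolds have mirrors with non-negative coefficients by Givental's theorem \cite{Giv98}. Mirrors of Fano threefolds were found by computing all of their quantum periods \cite{CCGK16}. Galkin and Iritani \cite{GI19} deduced from the existence of a non-negative mirror that the nonzero coefficients $a_d$ have an exponential growth rate. Lu, Ke and Hu \cite{LKH26} obtained concentration results under a similar assumption.

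General constructions of mirrors need an additional structure on $X$. Tonkonog \cite{Ton18} expressed $a_d$ through the disk potential of a monotone Lagrangian torus. The coefficients of this potential are signed counts. Given a suitable anticanonical divisor, Mandel \cite{Man19} interpreted $a_d$ as a naive curve count, and Johnston \cite{Joh25} expressed it in the intrinsic mirror algebra. These descriptions imply \eqref{eq:main} whenever the structure constants are non-negative, as they are in the setting of Keel and Yu \cite{KY23}. However, it is not known whether every Fano manifold has an anticanonical divisor.

Less was known for an arbitrary Fano manifold. Positivity of point descendants in classes of free curves appears in the preprint \cite{OAI26} for pseudoindex at least two. Wu \cite[Theorem 1.3]{Wu26} proved that $P_\beta\geq0$ for every Fano manifold. We are not aware of a result that compares different coefficients as in \eqref{eq:main} in this generality.

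\subsection{Summary of results}
Let $D=D_1+\cdots+D_k$ be a reduced simple normal crossing divisor on the Fano manifold $X$, written as a sum of effective divisors. Assume that
\begin{equation*}
L\coloneqq-K_X-D\quad\text{is nef}.
\end{equation*}
The main case is $k=0$, where $D=0$ and $L=-K_X$. Define
\begin{equation*}
\bd(\beta)=(L\cdot\beta,\,D_1\cdot\beta,\ldots,D_k\cdot\beta),\qquad
N_\beta=(L\cdot\beta)!\,\prod_{i=1}^k(D_i\cdot\beta)!\;P_\beta .
\end{equation*}
We set $N_\beta=0$ if an entry of $\bd(\beta)$ is negative. We prove the following.

\begin{enumerate}
\item The number $N_\beta$ is the degree of an explicit finite morphism from a partial compactification of the space of based rational curves of class $\beta$ to an affine space (Theorem~\ref{thm:degree}).

\item For every class $\alpha$ and every $\bd\in\Z^{k+1}$, we have
\begin{equation*}
N_\alpha\ \geq\sum_{\substack{\beta+\beta'=\alpha\\ \bd(\beta)=\bd}}N_\beta N_{\beta'}
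\end{equation*}
(Theorem~\ref{thm:main}).

\item Conjecture~\ref{conj:main} holds (Corollary~\ref{cor:conj}).
\end{enumerate}
Example~\ref{ex:toric} shows that equality occurs in (2) on every toric Fano manifold. Example~\ref{ex:nef} shows that ampleness of $-K_X$ cannot be replaced by nefness.

\smallskip
\noindent\textit{Idea of the proof.} Consider the maps $f:\PP^1\to X$ of class $\beta$ that send $\infty$ to a general point $x$. They form a dense open subset of a $d$-dimensional affine cone $Z_\beta$. Virtual localization and a contraction of rational tails identify $P_\beta$ with the equivariant multiplicity of this cone (Section~\ref{sec:localization}). If $X$ had an anticanonical divisor, the first $d$ power sums of its preimage under $f$ would define a morphism $Z_\beta\to\AA^d$ of weights $1,\ldots,d$. These power sums can be read off from a Taylor expansion at $\infty$, so they make sense for a section of $-K_X$ that is defined only near $x$ (Section~\ref{sec:power}). The main step is to show that a general local section gives a finite morphism, whose degree must then be $d!\,P_\beta$ (Section~\ref{sec:zero}). Finally, power sums are approximately additive when two curves are glued, and Hermite interpolation separates the two contributions (Section~\ref{sec:gluing}).

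\section{Proof of the inequality}

Fix an integer $\delta\geq1$. All curve classes in this section have degree at most $\delta$. Since $-K_X$ is ample, the rational curves of degree at most $\delta$ form finitely many families.

A map $f:\PP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated. A nonconstant free map has degree at least $2$. A family of non-free maps does not dominate $X$ \cite[II.3.10 and II.3.11]{Kol96}. Hence there is a closed subset $B\subsetneq X$ that contains all non-free rational curves of degree at most $\delta$. We fix a point $x\in X\setminus(B\cup D)$, which will be specified further in Lemma~\ref{lem:zero}. Let $t$ be the coordinate on $\AA^1=\PP^1\setminus\{\infty\}$.

\subsection{Localization on the graph space}\label{sec:localization}
Let $\beta\neq0$ be an effective class of degree $d$. Inside $\overline\cM_{0,0}(X\times\PP^1,(\beta,1))$, take the open substack where the projection of the domain to $\PP^1$ is an isomorphism near $\infty$. Let $G_\beta$ be the fiber over $x$ of the evaluation at $\infty$. The refined Gysin pullback gives a virtual class $[G_\beta]^{\vir}$ of dimension $d$.

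A point of $G_\beta$ consists of a map $f:\PP^1\to X$ with $f(\infty)=x$ and finitely many trees of rational curves, attached at distinct points $c\in\AA^1$. We call these trees \emph{tails}. We denote the class of the tail at $c$ by $\gamma_c$, and put $\gamma_c=0$ if there is no tail at $c$. Let $U_\beta\subset G_\beta$ be the open locus of maps without tails. Such maps are free, so $H^1(f^*T_X(-\infty))=0$. Thus $U_\beta$ is smooth of pure dimension $d$, and $[G_\beta]^{\vir}$ restricts to $[U_\beta]$.

Choose $w>0$ so that $A_0=-wK_X$ and $A_i=-wK_X+D_i$ for $1\leq i\leq k$ are very ample. Choose a vector $x_i\in H^0(A_i)^\vee$ representing $x$ for each $0\leq i\leq k$. Let $\AA_\beta$ be the affine space of tuples $(g_0,\ldots,g_k)$, where $g_i(t)$ is an $H^0(A_i)^\vee$-valued polynomial with leading term $x_it^{A_i\cdot\beta}$. Contraction of the tails defines a morphism
\begin{equation*}
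\pi:G_\beta\longrightarrow\AA_\beta
\end{equation*}
by \cite{Giv96} and \cite[Lemma 2.6]{LLY97}. Its component $g_i$ is the vector of coprime polynomials that defines $f$ in the embedding by $A_i$, multiplied by $\prod_c(t-c)^{A_i\cdot\gamma_c}$. The morphism $\pi$ is proper, because it is a base change of the corresponding morphism from the whole graph space to a product of projective spaces. It embeds $U_\beta$ as a locally closed subvariety, and $\pi^{-1}(\pi(U_\beta))=U_\beta$. We identify $U_\beta$ with its image, and let $Z_\beta\subset\AA_\beta$ be its reduced closure, which may be empty.

Scaling $t$ gives $\C^*$-actions for which $\pi$ is equivariant. The coefficient of $t^{A_i\cdot\beta-j}$ in $g_i$ has weight $j\geq1$. We call the unique fixed point of $\AA_\beta$ the origin.

The next lemma rests on the boundary estimate of \cite{OAI26} and \cite[Lemma 2.4]{Wu26}, which we repeat in the form that we need. A pushforward along a contraction is used in a similar way to remove correction terms in \cite[Section 2.2]{LY26}.

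\begin{lem}\label{lem:push}
We have $\pi_*[G_\beta]^{\vir}=[Z_\beta]$ in $A^{\C^*}_d(\pi(G_\beta))$.
\end{lem}

\begin{proof}
The two sides agree on $U_\beta$. So it is enough to show that the closed set $\pi(G_\beta\setminus U_\beta)$ has dimension less than $d$. The image of a point under $\pi$ depends only on $f$, on the positions of the tails, and on their classes. There are finitely many choices for the classes, and we fix one.

Suppose that $f$ is constant. Then every tail has a nonconstant component through $x$, and therefore has degree at least $2$. The positions of the tails give at most $d/2<d$ parameters.

Suppose that $f$ is nonconstant of degree $d_0$. It moves in a family of dimension $d_0$. The position of a tail of degree at least $2$ adds at most one parameter. A tail of degree $1$ maps into $B$. Its position lies in $f^{-1}(B)$, which is finite since $f(\infty)\notin B$, so it adds no parameter. Thus every tail adds fewer parameters than its degree. As there is at least one tail, the total is less than $d$.
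\end{proof}

Let $z$ be the equivariant first Chern class of $T_0\PP^1$. On a space with proper fixed locus, integrals are defined by localization, and they are compatible with proper equivariant pushforward.

\begin{lem}\label{lem:mult}
We have $\int_{[Z_\beta]}1=P_\beta\,z^{-d}$.
\end{lem}

\begin{proof}
A fixed point of $G_\beta$ has $f$ constant and a single tail at $t=0$. So the fixed locus is the fiber $F_\beta$ over $x$ of the evaluation map $\overline\cM_{0,1}(X,\beta)\to X$. It has virtual dimension $d-2$. Its virtual normal bundle has Euler class $z(z-\psi)$, where the factors come from moving the tail and from smoothing the node \cite{Giv96}. By Lemma~\ref{lem:push} and the virtual localization formula \cite{GP99},
\begin{equation*}
\int_{[Z_\beta]}1=\int_{[G_\beta]^{\vir}}1=\int_{[F_\beta]^{\vir}}\frac1{z(z-\psi)}=P_\beta\,z^{-d}.\qedhere
\end{equation*}
\end{proof}

\subsection{Power sums of a local frame}\label{sec:power}
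Let $M$ be a line bundle on $X$. By a \emph{frame} of $M$ we mean a nowhere vanishing holomorphic section $e$ on an analytic neighborhood of $x$. Take a point $(f,(\gamma_c))$ of $G_\beta$, and a nowhere vanishing algebraic section $\mathbf 1$ of $f^*M$ over $\AA^1$. The function
\begin{equation}\label{eq:rho}
\rho_e(t)=\frac{f^*e}{\mathbf 1}\cdot\prod_c(t-c)^{M\cdot\gamma_c}
\end{equation}
is holomorphic and nonzero for large $|t|$, and it grows like $t^{M\cdot\beta}$. The section $\mathbf 1$ is unique up to a scalar, and we normalize it so that $\rho_e$ has leading coefficient $1$.

\begin{defn}
The \emph{power sums} $p_j(e)$ of the given point of $G_\beta$ are defined by
\begin{equation*}
\rho_e(t)=t^{M\cdot\beta}\exp\Bigl(-\sum_{j\geq1}\frac{p_j(e)}{j}\,t^{-j}\Bigr).
\end{equation*}
Equivalently, $p_j(e)=\frac1{2\pi i}\oint t^j\,d\log\rho_e$, where the integral is over a large circle.
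\end{defn}

The following properties are immediate from \eqref{eq:rho}.
\begin{itemize}
\item[(a)] We have $\rho_{e\otimes e'}=\rho_e\rho_{e'}$.
\item[(b)] Multiplying $e$ by $\exp(h)$, for a holomorphic function $h$, adds $h(f(t))-h(x)$ to $\log\rho_e$. In particular, $p_j(e)$ depends only on the $j$-jet of $e$ at $x$.
\item[(c)] If $\ell_i\in H^0(A_i)$ satisfies $\ell_i(x_i)=1$, then $\rho_{\ell_i}$ is the monic polynomial $\ell_i(g_i(t))$, and the $p_j(\ell_i)$ are the power sums of its roots.
\end{itemize}

From now on, $M$ is $L$ or one of the $\cO(D_i)$. A positive multiple of $M$ is an integral combination of the $A_i$. Fixing sections $\ell_i$ as in (c), we can therefore write every frame of $M$ near $x$ in the form
\begin{equation}\label{eq:frame}
e^{\otimes w}=\exp(h)\cdot\prod_{i=0}^k\ell_i^{\,n_i},\qquad n_i\in\Z.
\end{equation}
Extend $h$ to a neighborhood of $x$ in the projective space of $A_0$. The coefficient of $t^{-j}$ in $h(f(t))=h([g_0(t)])$ is a weighted homogeneous polynomial of weight $j$ in the coefficients of $g_0$. By (a), (b) and (c), it follows that $p_j(e)$ is the pullback of a weighted homogeneous polynomial of weight $j$ on $\AA_\beta$.

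Let $s_i$ be the canonical section of $\cO(D_i)$. It is a frame, since $x\notin D$. Assume that $U_\beta\neq\emptyset$, so that $D_i\cdot\beta\geq0$ for all $i$. For a frame $e$ of $L$, we obtain an equivariant morphism
\begin{equation*}
\Phi_\beta=\Bigl(\bigl(p_j(e)\bigr)_{1\leq j\leq L\cdot\beta},\ \bigl(p_j(s_i)\bigr)_{1\leq i\leq k,\ 1\leq j\leq D_i\cdot\beta}\Bigr):Z_\beta\longrightarrow\AA^d .
\end{equation*}

\subsection{A zero estimate}\label{sec:zero}
We will show that $\Phi_\beta$ is finite for a general $e$. A direct count of conditions on $e$ is not enough, because $f$ may have a cusp or a ramification point at $\infty$. Instead, we let the base point move and differentiate with respect to it, in the spirit of \cite{EKL95}.

\begin{lem}\label{lem:zero}
Let $x$ be a general point, and let $e$ be a frame of $L$ whose $\delta$-jet at $x$ is general. Then there is no pair $(f,(m_c)_{c\in\AA^1})$ with the following properties.
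\begin{itemize}
\item[(i)] The map $f:\PP^1\to X$ is nonconstant of degree at most $\delta$, and $f(\infty)=x$.
\item[(ii)] The $m_c$ are non-negative integers, almost all zero, and
\begin{equation*}
m_c\geq\ord_cf^*D\quad\text{for }c\neq0,\qquad m\coloneqq\deg f^*L+\sum_cm_c\leq\delta.
\end{equation*}
\item[(iii)] The function $\rho=(f^*e/\mathbf 1)\prod_c(t-c)^{m_c}$, normalized as above, satisfies
\begin{equation*}
\rho=t^m\bigl(1+O(t^{-m-1})\bigr).
\end{equation*}
\end{itemize}
\end{lem}

\begin{proof}
\textit{Step 1. Moving the base point.} Let $\cJ$ be the smooth variety of $\delta$-jets of frames of $L$ at points of $X\setminus D$. Consider all pairs $(f,(m_c))$ together with an element of $\cJ$ at $f(\infty)$ for which (i)--(iii) hold.

Fix the class of $f$, the integer $m_0$, and the list of positive $m_c$ with $c\neq0$. Fix also the order of contact of $f$ with each irreducible component of $D$ at these points and at $0$. There are finitely many choices. For each choice, the remaining data form a constructible subset of $\Hom(\PP^1,X)\times(\AA^1)^l\times\cJ$ of finite type, because (iii) is an algebraic condition by \eqref{eq:frame}. Decompose these sets into finitely many smooth locally closed subvarieties $S$. By generic smoothness, there is a dense open subset of $\cJ$ over which every projection $S\to\cJ$ is smooth, possibly with empty source. We require that the jet of $e$ at $x$ lies in this subset.

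Suppose that a pair $(f,(m_c))$ exists. Together with the jet of $e$, it is a point of some $S$. Taking the jet of $e$ at nearby points $b$ defines a holomorphic map from a neighborhood of $x$ to $\cJ$. By smoothness, this map lifts locally to $S$ through the given point. We obtain a holomorphic family
\begin{equation*}
F(b,t)=f_b(t),\qquad f_b(\infty)=b,\qquad f_x=f,
\end{equation*}
together with moving points $c(b)$. The orders of contact with $D$ are constant in this family, and (iii) holds for every $b$ with the same frame $e$. Write
\begin{equation*}
\rho(b,t)=t^m\exp\eta(b,t),\qquad \eta=O(t^{-m-1}).
\end{equation*}
The function $\eta$ is holomorphic in $(b,t^{-1})$, again by \eqref{eq:frame}.

\smallskip
\textit{Step 2. The Jacobians.} Let $s=s_1\cdots s_k$, so that $e\otimes s$ is a frame of $-K_X$. Choose local coordinates $b_1,\ldots,b_n$ at $x$ such that the dual volume form is $\Omega=db_1\wedge\cdots\wedge db_n$. For large $|t|$, define in these coordinates
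\begin{equation*}
J_0=\det(\partial_{b_1}F,\ldots,\partial_{b_n}F).
\end{equation*}
For $1\leq i\leq n$, let $J_i$ be the same determinant with $\partial_{b_i}F$ replaced by $\partial_tF$. Since $F=b+O(t^{-1})$, we have $J_0=1+O(t^{-1})$ and $J_i=O(t^{-2})$ for $i\geq1$. The form $F^*\Omega$ is closed, which means that
\begin{equation}\label{eq:closed}
\partial_tJ_0=\sum_{i=1}^n\partial_{b_i}J_i .
\end{equation}

We claim that, for each $b$, the functions $J_0\rho$ and $tJ_i\rho$ for $i\geq1$ are polynomials in $t$. For $0\leq i\leq n$, the wedge product of the vectors defining $J_i$ is a holomorphic section $V_i$ of $f_b^*(-K_X)$ over all of $\AA^1$. For large $|t|$ it equals $J_i\cdot f_b^*(e\otimes s)$. Hence
\begin{equation*}
J_i\,\rho=\frac{V_i}{\mathbf 1\otimes f_b^*s}\cdot\prod_c(t-c(b))^{m_c}.
\end{equation*}
The right-hand side is meromorphic on $\AA^1$, and by (ii) it has no pole outside $t=0$.

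Let $y$ be a local equation of an irreducible component of $D$ through $f_b(0)$. The order of contact at $t=0$ does not depend on $b$, so $y\circ F$ is a power of $t$ times a unit. Therefore $\partial_{b_j}(y\circ F)$ and $t\,\partial_t(y\circ F)$ are divisible by $y\circ F$. Since $D$ has simple normal crossings, these local equations are part of a coordinate system. Computing the determinants in that system shows that $V_0$ and the $tV_i$ are divisible by $f_b^*s$ near $t=0$. As $m_0\geq0$, the functions $J_0\rho$ and $tJ_i\rho$ are entire. They have polynomial growth, and the claim follows.

\smallskip
\textit{Step 3. Comparing orders.} Put $Q_i=J_i\exp\eta=t^{-m}J_i\rho$. By Step 2, the function $Q_0$ is a polynomial in $t^{-1}$ of degree at most $m$ with constant term $1$. For $i\geq1$, the function $Q_i$ is a polynomial in $t^{-1}$ of degree at most $m+1$, and $Q_i=O(t^{-2})$. Equation \eqref{eq:closed} becomes
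\begin{equation}\label{eq:compare}
\partial_tQ_0-\sum_{i=1}^n\partial_{b_i}Q_i=Q_0\,\partial_t\eta-\sum_{i=1}^nQ_i\,\partial_{b_i}\eta .
\end{equation}
The left-hand side is a polynomial in $t^{-1}$ of degree at most $m+1$, while the right-hand side is $O(t^{-m-2})$. So both sides vanish.

If $\eta$ were not identically zero, we could write $\eta=\eta_r(b)t^{-r}+O(t^{-r-1})$ with $r\geq1$ and $\eta_r\not\equiv0$. The coefficient of $t^{-r-1}$ on the right-hand side of \eqref{eq:compare} would be $-r\eta_r$, which is impossible. Thus $\eta=0$. In particular, the original pair satisfies $\rho=t^m$ exactly.

This conclusion holds for the same pair $(f,(m_c))$ and every frame with the same $\delta$-jet as $e$. Since $f$ is nonconstant, there is a function $h$ vanishing to order at least $\delta+1$ at $x$ with $h\circ f\not\equiv0$. Replacing $e$ by $\exp(h)\,e$ multiplies $\rho$ by $\exp(h\circ f)$. The two resulting functions cannot both be $t^m$, and we have a contradiction.
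\end{proof}

For the rest of this section, we fix $x\notin B\cup D$ and $e$ as in Lemma~\ref{lem:zero}.

\begin{thm}\label{thm:degree}
Let $\beta\neq0$ have degree at most $\delta$. If $U_\beta$ is empty, then $P_\beta=N_\beta=0$. Otherwise, $\Phi_\beta:Z_\beta\to\AA^d$ is finite and
\begin{equation*}
N_\beta=\deg\Phi_\beta>0 .
\end{equation*}
\end{thm}

\begin{proof}
The first statement follows from Lemma~\ref{lem:mult}. For the second, we show that $\Phi_\beta^{-1}(0)$ consists of the origin alone. Take a point of this fiber and lift it to a point $(f,(\gamma_c))$ of $G_\beta$.

On $U_\beta$, the function $\rho_{s_i}$ is a monic polynomial of degree $D_i\cdot\beta$. The coefficients of its Laurent expansion at $\infty$ are regular functions on $\AA_\beta$, so the same is true at every point of $Z_\beta$. At our point the first $D_i\cdot\beta$ power sums vanish, and hence $\rho_{s_i}=t^{D_i\cdot\beta}$. By \eqref{eq:rho}, this gives $\ord_cf^*D_i=-D_i\cdot\gamma_c$ for all $c\neq0$. Put $m_c=L\cdot\gamma_c$. These integers are non-negative because $L$ is nef, and
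\begin{equation}\label{eq:mc}
m_c=-K_X\cdot\gamma_c+\ord_cf^*D\qquad\text{for }c\neq0.
\end{equation}

If $f$ were nonconstant, the pair $(f,(m_c))$ would satisfy (i)--(iii) of Lemma~\ref{lem:zero} with $m=L\cdot\beta\leq d$. So $f$ is constant. Then $\rho_e=\prod_c(t-c)^{m_c}$ is a monic polynomial of degree $L\cdot\beta$ whose first $L\cdot\beta$ power sums vanish. Thus $m_c=0$ for $c\neq0$. By \eqref{eq:mc} and the ampleness of $-K_X$, there is no tail away from $0$. Our point is therefore the origin.

All weights are positive, so $\Phi_\beta$ is finite by the graded Nakayama lemma. Since $Z_\beta$ has pure dimension $d$, we have $(\Phi_\beta)_*[Z_\beta]=\deg\Phi_\beta\cdot[\AA^d]$ with $\deg\Phi_\beta>0$. Lemma~\ref{lem:mult} now gives
\begin{equation*}
\frac{P_\beta}{z^d}=\deg\Phi_\beta\cdot\int_{[\AA^d]}1=\frac{\deg\Phi_\beta}{(L\cdot\beta)!\,\prod_i(D_i\cdot\beta)!\;z^d}.\qedhere
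\end{equation*}
\end{proof}

\subsection{Gluing}\label{sec:gluing}
Let $\beta$ and $\beta'$ be nonzero classes whose sum $\alpha$ has degree at most $\delta$. Take $f\in U_\beta$ and $f'\in U_{\beta'}$.

Let $\epsilon_1,\epsilon_2$ be coordinates on $\AA^2$. Blow up $\PP^1\times\AA^2$ along $\{t=\epsilon_1=0\}$ and $\{t-1=\epsilon_2=0\}$. The result is a flat family of curves over $\AA^2$, whose fiber is $\PP^1$ when $\epsilon_1\epsilon_2\neq0$. The central fiber $C$ is $\PP^1$ with two tails. The tails have coordinates
\begin{equation*}
u_1=t/\epsilon_1,\qquad u_2=(t-1)/\epsilon_2,
\end{equation*}
and they are attached at $u_1=\infty$ and $u_2=\infty$.

Define $\varphi:C\to X$ to be the constant $x$ on the main component, and $f$ and $f'$ on the tails. On the main component, $\varphi^*T_X(-\infty)$ is $\cO(-1)^{\oplus n}$. Since $f$ and $f'$ are free, it follows that $H^1(C,\varphi^*T_X(-\infty))=0$. Hence the relative scheme of morphisms to $X$ sending $\infty$ to $x$ is smooth over $\AA^2$ at $\varphi$ \cite[II.1.7]{Kol96}. Near $\varphi$, its central fiber is $U_\beta\times U_{\beta'}$. A local analytic trivialization gives a holomorphic family of maps $\varphi_{\epsilon_1,\epsilon_2,y}$, where $y=(y_1,y_2)$ runs over a neighborhood of $(f,f')$ in $U_\beta\times U_{\beta'}$. When $\epsilon_1\epsilon_2\neq0$, these maps are points of $U_\alpha$.

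Fix a large $R$, and shrink the range of the parameters. Then the region $\{|u_1|\geq R,\ |u_2|\geq R\}$ maps into a neighborhood of $x$ on which $e$, the $s_i$ and the $\ell_i$ are frames and \eqref{eq:frame} holds. Let $\sigma$ be $e$ or one of the $s_i$, and let $M$ be the corresponding line bundle. The function $\rho_\sigma$ of the map $\varphi_{\epsilon_1,\epsilon_2,y}$ is holomorphic and nonzero on this region, apart from the point $t=\infty$. For $a=1,2$ and $j\geq0$, put
\begin{equation*}
\mu_{a,j}(\sigma)=\frac1{2\pi i}\oint_{|u_a|=R}u_a^j\;d\log\rho_\sigma .
\end{equation*}

\begin{lem}\label{lem:limit}
We have $\mu_{1,0}(\sigma)=M\cdot\beta$ and $\mu_{2,0}(\sigma)=M\cdot\beta'$. For $j\geq1$, as $(\epsilon_1,\epsilon_2)\to0$, the function $\mu_{a,j}(\sigma)$ converges to the power sum $p_j(\sigma)$ of $y_a$, locally uniformly in $y$.
\end{lem}

\begin{proof}
By \eqref{eq:frame}, it is enough to treat a section $\ell_i$ and a factor $\exp(h)$. For $\ell_i$, the integral is the sum of $u_a^j$ over the zeros of $\varphi_{\epsilon_1,\epsilon_2,y}^*\ell_i$ in the disc $|u_a|<R$. For $\exp(h)$, it is the integral of $u_a^j\,d(h\circ\varphi_{\epsilon_1,\epsilon_2,y})$ divided by $2\pi i$. In both cases the statement follows because the maps converge to $y_a$ uniformly on a neighborhood of the closed disc.
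\end{proof}

The zeros of $s_i$ in the two discs can be prescribed separately. This is not possible for $e$, since $\Phi_\alpha$ records only finitely many integrals over a circle that encloses both discs. The next lemma deals with this point. Write $m=L\cdot\beta$ and $m'=L\cdot\beta'$, and put
\begin{equation}\label{eq:scales}
\epsilon_1=\epsilon^{2m'+1},\qquad \epsilon_2=\epsilon^{2m+1}.
\end{equation}
Denote the resulting map by $\varphi_{\epsilon,y}$.

\begin{lem}\label{lem:hermite}
For every $\epsilon\neq0$ there is an invertible affine change of coordinates
\begin{equation*}
\bigl(p_1(e),\ldots,p_{m+m'}(e)\bigr)\longmapsto(\nu_{1,1},\ldots,\nu_{1,m},\ \nu_{2,1},\ldots,\nu_{2,m'}),
\end{equation*}
depending only on $m$, $m'$ and $\epsilon$, with the following property. As $\epsilon\to0$, the value of $\nu_{a,j}$ at $\varphi_{\epsilon,y}$ converges to the power sum $p_j(e)$ of $y_a$, locally uniformly in $y$.
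\end{lem}

\begin{proof}
Let $E$ be the space of polynomials $v(t)$ of degree at most $m+m'$ with $v(0)=0$. Put $\langle v\rangle=\frac1{2\pi i}\oint v\,d\log\rho_e$, integrated over a large circle, so that $\langle t^j\rangle=p_j(e)$. Cauchy's theorem and Taylor expansion give, for the map $\varphi_{\epsilon,y}$,
\begin{equation*}
\langle v\rangle=m'v(1)+\sum_{j=1}^{m+m'}\frac{v^{(j)}(0)}{j!}\,\epsilon_1^j\,\mu_{1,j}(e)+\sum_{j=1}^{m+m'}\frac{v^{(j)}(1)}{j!}\,\epsilon_2^j\,\mu_{2,j}(e).
\end{equation*}
By Hermite interpolation applied to the derivative of $v$, the functionals
\begin{equation*}
v^{(j)}(0)/j!\quad(1\leq j\leq m),\qquad v^{(j)}(1)/j!\quad(1\leq j\leq m')
\end{equation*}
form a basis of $E^\vee$. Let $v_{1,j}$ and $v_{2,j}$ be the dual basis of $E$, and define
\begin{equation*}
\nu_{a,j}=\epsilon_a^{-j}\bigl(\langle v_{a,j}\rangle-m'v_{a,j}(1)\bigr).
\end{equation*}
The $\mu_{a,j}(e)$ are bounded by Lemma~\ref{lem:limit}. Hence
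\begin{equation*}
\nu_{a,j}=\mu_{a,j}(e)+|\epsilon_a|^{-j}\,O\bigl(|\epsilon_1|^{m+1}+|\epsilon_2|^{m'+1}\bigr).
\end{equation*}
By \eqref{eq:scales}, we have
\begin{equation*}
\epsilon_2^{m'+1}/\epsilon_1^{m}=\epsilon_1^{m+1}/\epsilon_2^{m'}=\epsilon^{m+m'+1}.
\end{equation*}
So the error term tends to zero, and Lemma~\ref{lem:limit} finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $X$ be a Fano manifold, and let $D=D_1+\cdots+D_k$ be a possibly empty simple normal crossing divisor with $-K_X-D$ nef. For every $\alpha\in H_2(X;\Z)$ and every $\bd\in\Z^{k+1}$, we have
\begin{equation}\label{eq:refined}
N_\alpha\ \geq\sum_{\substack{\beta+\beta'=\alpha\\ \bd(\beta)=\bd}}N_\beta N_{\beta'}.
\end{equation}
In particular, $N_{\beta+\beta'}\geq N_\beta N_{\beta'}$ for all $\beta$ and $\beta'$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:degree}, all the numbers involved are non-negative. If $\bd=0$ or $\bd=\bd(\alpha)$, then both sides equal $N_\alpha$. We exclude these cases, and assume that the right-hand side is nonzero. Take $\delta=-K_X\cdot\alpha$. The nonzero terms come from finitely many pairs $(\beta,\beta')$ of nonzero classes. The degrees $d,d'$ and the integers $m,m'$ are the same for all of these pairs.

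Choose general points $\xi\in\AA^d$ and $\xi'\in\AA^{d'}$. For each of our pairs, $\Phi_\beta^{-1}(\xi)$ consists of $N_\beta$ points of $U_\beta$ at which $\Phi_\beta$ is \'etale, and likewise for $\Phi_{\beta'}^{-1}(\xi')$. So the set
\begin{equation*}
\Sigma=\coprod_{(\beta,\beta')}\Phi_\beta^{-1}(\xi)\times\Phi_{\beta'}^{-1}(\xi')
\end{equation*}
has cardinality equal to the right-hand side of \eqref{eq:refined}.

Apply the gluing construction to every $(f,f')\in\Sigma$, with a common $R$. On a neighborhood of $(f,f')$, define a holomorphic map $\Psi_\epsilon$ to $\AA^d\times\AA^{d'}$ by evaluating the following functions at $\varphi_{\epsilon,y}$:
\begin{equation*}
\Bigl((\nu_{1,j})_{j\leq m},\,(\mu_{1,j}(s_i))_{i,\ j\leq D_i\cdot\beta}\,;\ (\nu_{2,j})_{j\leq m'},\,(\mu_{2,j}(s_i))_{i,\ j\leq D_i\cdot\beta'}\Bigr).
\end{equation*}
Here all indices $j$ start at $1$. By Lemmas~\ref{lem:limit} and~\ref{lem:hermite}, the maps $\Psi_\epsilon$ converge locally uniformly to $\Phi_\beta\times\Phi_{\beta'}$, which is a local isomorphism at $(f,f')$. For small $\epsilon\neq0$, there is therefore a point $y(\epsilon)$ with $\Psi_\epsilon(y(\epsilon))=(\xi,\xi')$, and $y(\epsilon)\to(f,f')$ as $\epsilon\to0$.

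In this way, every element of $\Sigma$ gives a map $\varphi_{\epsilon,y(\epsilon)}\in U_\alpha$. For small $\epsilon$ these maps are distinct, because their restrictions to the discs $|u_1|\leq R$ and $|u_2|\leq R$ converge to $f$ and $f'$.

They all have the same image under $\Phi_\alpha$. Indeed, the $\nu_{a,j}$ determine $p_1(e),\ldots,p_{m+m'}(e)$ by Lemma~\ref{lem:hermite}. The pullback of $s_i$ has $D_i\cdot\beta$ zeros in the first disc, $D_i\cdot\beta'$ zeros in the second disc, and no others. By Newton's identities, these zeros are determined by the values $\mu_{a,j}(s_i)$ that occur in $\Psi_\epsilon$. So all the $p_j(s_i)$ are determined as well.

We have found $|\Sigma|$ points in one fiber of $\Phi_\alpha$. By Theorem~\ref{thm:degree}, each irreducible component of $Z_\alpha$ is finite and surjective over the normal variety $\AA^{d+d'}$. Hence a fiber of $\Phi_\alpha$ has at most $\deg\Phi_\alpha=N_\alpha$ points.
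\end{proof}

\begin{coro}\label{cor:conj}
Conjecture~\ref{conj:main} holds for every Fano manifold.
\end{coro}

\begin{proof}
Take $D=0$ and $\bd=(d)$ in \eqref{eq:refined}, and sum over all classes $\alpha$ of degree $d+d'$.
\end{proof}

\section{Consequences and examples}

\subsection{Growth of the quantum period}
The series $\widehat G_X$ has a positive radius of convergence \cite{GI19}. We denote its reciprocal by
\begin{equation*}
T=\limsup_{d\to\infty}a_d^{1/d}.
\end{equation*}
This is the A-model conifold value of \cite{GHIKLS24}. Since $X$ is covered by rational curves of bounded degree, Theorem~\ref{thm:degree} shows that $a_d>0$ for some $d>0$. Let $r$ be the greatest common divisor of all such $d$.

\begin{coro}\label{cor:growth}
For every Fano manifold, we have $a_d\leq T^d$ for all $d$, and
\begin{equation*}
\lim_{j\to\infty}a_{rj}^{1/(rj)}=T.
\end{equation*}
\end{coro}

\begin{proof}
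By Corollary~\ref{cor:conj}, the set of $d$ with $a_d>0$ is closed under addition. It therefore contains all large multiples of $r$. The sequence $\log a_{rj}$ is superadditive. By Fekete's lemma, $\frac1{rj}\log a_{rj}$ converges to its supremum.
\end{proof}

Thus any single coefficient gives a lower bound for $T$. The same argument applies when each class $\beta$ is weighted by $\exp(\theta\cdot\beta)$ for a real class $\theta\in H^2(X)$, because \eqref{eq:refined} holds class by class.

\begin{rmk}
Suppose that $D$ is anticanonical, so that $L$ is trivial. Then $\Phi_\beta$ simply records the divisors $f^*D_i$. By Theorem~\ref{thm:degree}, the number $N_\beta$ counts the maps $f:\PP^1\to X$ of class $\beta$ with $f(\infty)=x$ for which the $f^*D_i$ are prescribed general divisors on $\AA^1$. This is a count of the kind considered in \cite{Man19,KY23}. When no such $D$ is available, the frame $e$ takes its place.
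\end{rmk}

\subsection{Sharpness}

\begin{exam}[Equality in the toric case]\label{ex:toric}
Let $X$ be a toric Fano manifold, and let $D_1,\ldots,D_k$ be its invariant prime divisors. By \cite{Giv98}, we have $P_\beta=1/\prod_i(D_i\cdot\beta)!$ when all $D_i\cdot\beta$ are non-negative. Thus $N_\beta=1$ for these classes. Since $\bd(\beta)$ determines $\beta$, equality holds in \eqref{eq:refined} whenever its right-hand side is nonzero.
\end{exam}

\begin{exam}[Counterexample when $-K_X$ is only nef]\label{ex:nef}
Take $X=\PP_{\PP^2}(\cO\oplus\cO(-3))$ and $D=0$. This threefold is also considered in \cite{Wu26}. Let $\phi$ be the class of a fiber, and let $\lambda$ be the class of a line in the negative section. Their degrees are $2$ and $0$. Expanding the mirror theorem \cite{Giv98} to first order in the variable of $\lambda$ gives
\begin{equation*}
P_{j\phi}=\frac1{(j!)^2},\qquad P_{\lambda+j\phi}=\frac1{j!\,(j-3)!}-\frac{2j}{(j!)^2}\qquad(j\geq1),
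\end{equation*}
where $1/(j-3)!$ is read as zero for $j<3$. Hence
\begin{equation*}
N_\phi=2,\qquad N_{\lambda+\phi}=-4,\qquad N_{\lambda+2\phi}=-24.
\end{equation*}
So $N_{\lambda+2\phi}<N_\phi N_{\lambda+\phi}$, and the conclusion of Theorem~\ref{thm:main} fails.
\end{exam}

\begin{rmk}
A log-convex positive sequence with initial term $1$ is supermultiplicative. Corollary~\ref{cor:conj} cannot be strengthened to log-convexity in all degrees. For the blow-up of $\PP^2$ at a point, the formula in Example~\ref{ex:toric} gives $a_2=2$ and $a_3=a_4=6$, so that $a_3^2>a_2a_4$. Whether $a_{rj}$ is log-convex for all large $j$ is not decided by our argument.
\end{rmk}

\end{document}
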